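\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\RR{\mathbb R}\def\CC{\mathbb C}
\def\Res{\mathrm R}\def\e{\varepsilon}
\def\kk{\mathfrak k}\def\ft{\mathfrak t}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Vol}{Vol}\DeclareMathOperator{\Sc}{Sc}

\begin{document}
\title{Manifolds with prescribed residues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The residues of a manifold are those of the meromorphic continuation of its Riesz energy. They record the volumes of small balls. We study whether they identify the manifold.

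We first show that on every closed manifold of dimension at least three, every real sequence with positive first term is the sequence of residues of a Riemannian metric. Thus the residues detect neither the topology nor flatness, and the integrated form of the Gray--Vanhecke volume conjecture fails in all these dimensions.

Next we associate to every finite reflection group a submanifold of Euclidean space in which all small extrinsic balls have exactly the Euclidean volume. The examples include hypersurfaces of every dimension at least eight which show that the Kowalski--Preiss classification has no local analogue. Finally we give arbitrarily many closed submanifolds of different homotopy types with the same meromorphic energy function.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be a closed Riemannian manifold with its geodesic distance, or a closed submanifold of a Euclidean space with the ambient distance. Put $m=\dim M$. The integral
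\[
B_M(z)=\iint_{M\times M}d(x,y)^z\,dv(x)dv(y)
\]
extends meromorphically to $\CC$, with at most simple poles at $z=-m-2j$ $(j\ge0)$; see \cite{B,FV,OS,O1}. It is called the \emph{meromorphic energy function}. Its residues $\Res_M(-m-2j)$ are integrals of \emph{local residues}, which are the Taylor coefficients of the volume of a small ball.

O'Hara \cite[Subsection 6.2]{O1} asked, in analogy with Kac's question on the spectrum, whether a space can be identified by its residues or by $B_M$. There are positive answers for balls and circles \cite{O1}, for generic polygons \cite{O2}, and for spheres within certain classes of manifolds \cite{MN}. The Riemannian case was left open in \cite{O1}.

Two older problems concern the simplest instance of this question, in which the local residues are those of $\RR^m$.

The first is intrinsic. Gray and Vanhecke \cite{GV} conjectured that a Riemannian manifold is flat if all small geodesic balls have the Euclidean volume. They proved this for $m\le3$, among other cases. Non-flat examples in which finitely many local residues vanish are given in \cite{GV,K}.

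The second is extrinsic and comes from Preiss's work on densities \cite{P}. Kowalski and Preiss \cite{KoP} proved that if \emph{all} balls centered on a set in $\RR^{m+1}$ meet it in the Euclidean $m$-volume, then the set is a hyperplane or the product of the light cone $x_4^2=x_1^2+x_2^2+x_3^2$ with $\RR^{m-3}$. If the condition is imposed on small balls only, they obtained planes and spheres for $m=2$. In higher dimensions little is known about the local problem (cf.\ \cite{KaP,LP}). To our knowledge, the only hypersurfaces known to solve it are open parts of
\begin{equation}\label{old}
\RR^m,\qquad S^2\times\RR^{m-2},\qquad(\text{a circular cone over }S^2)\times\RR^{m-3}.
\end{equation}

\medskip
In this paper we first answer the Riemannian question for residues completely. If $m\ge3$, all the residues after the volume can be prescribed at the same time, by a $C^0$-small change of any given metric inside any given open set (Theorem \ref{main1}). In particular every closed manifold of dimension at least three carries a non-flat metric for which $B_M$ has a single pole, and another with the residues of the round sphere. The reason is that the second variation of every residue at a flat metric takes both signs. This differs from the spectrum, whose first three heat invariants already detect flatness when $m\le5$. The bound $m\ge3$ is sharp.

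Next we treat the extrinsic problem. We compute all the local residues of the union of the adjoint orbits of a compact Lie group through an affine subspace of a Cartan subalgebra. They vanish exactly when the roots cut out the mirrors of a finite reflection group on that subspace (Theorem \ref{main2}). Every finite reflection group occurs. The simplest new example is the hypersurface
\begin{equation}\label{heron}
|x|=|y|+|z|,\qquad x,y,z\in\RR^3\setminus\{0\},
\end{equation}
in $\RR^9$. It is nowhere locally congruent to a hypersurface in \eqref{old}. We also obtain a closed $8$-dimensional cone in $\RR^{10}$ whose balls $B_t(x)$ have the Euclidean volume for $t\le\frac{\sqrt3}2|x|$, including those centered at singular points (Theorem \ref{cone}).

Finally we show that even the whole function $B_M$ does not determine the homotopy type of a homogeneous submanifold. For example, it does not distinguish the standard $\CC P^3$ from a suitably embedded $S^2\times S^4$ (Theorem \ref{fake}).

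The methods have the following sources. Correcting a metric by rapid oscillations goes back to Nash \cite{Na}. Nimer \cite{Ni} explained the light cone by Archimedes' theorem on the sphere and constructed further three-dimensional cones. We replace Archimedes' theorem by the formula of Harish-Chandra \cite{HC}, a special case of \cite{DH}. Vassiliev \cite{V} used rotation around even-dimensional spheres in a related problem on algebraically integrable bodies.

We do not settle the pointwise conjecture of Gray and Vanhecke, since Theorem \ref{main1} concerns the integrated residues. Nor do we obtain new sets on which balls of all radii have the Euclidean volume. See Subsection \ref{open}.

All manifolds and metrics are smooth. We write $\omega_m$ for the volume of the unit $m$-ball, $o_{m-1}=m\omega_m$, and $u_+=\max(u,0)$.

\section{Preliminaries}

\subsection{Residues and volumes of small balls}

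Let $\psi_x(t)$ be the volume of $\{y\in M:d(x,y)\le t\}$. The local residues are the coefficients in
\[
\psi_x'(t)\sim\sum_{j\ge0}\Res^{\rm loc}_{M,x}(-m-2j)\,t^{m-1+2j}\qquad(t\downarrow0).
\]
This definition does not require compactness. When $M$ is closed, $\Res_M(-m-2j)$ is the integral of $\Res^{\rm loc}_{M,x}(-m-2j)$ over $M$ (\cite[Subsection 2.2]{O1}). In particular $\Res_M(-m)=o_{m-1}\Vol(M)$.

\begin{definition}
We call $M$ \emph{locally uniform} if, for each $x\in M$, we have $\psi_x(t)=\omega_mt^m$ for all sufficiently small $t$.
\end{definition}

\subsection{The Riemannian case}

For a metric $g$ on a closed manifold put $\rho_j(g)=\Res_M(-m-2j)$. Let $\theta(t,v)$ be the volume density of the exponential map at $tv$, where $v$ lies in the unit tangent bundle $SM$. Then $\rho_j(g)$ is the coefficient of $t^{2j}$ in $\int_{SM}\theta(t,v)$.

The local residues are universal polynomials in the curvature and its covariant derivatives, and
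\begin{equation}\label{rho1}
\rho_1(g)=-\frac{o_{m-1}}{6m}\int_M\Sc\,dv
\end{equation}
(see \cite{G}). Hence in local coordinates
\begin{equation}\label{Pj}
\Res^{\rm loc}_{M,x}(-m-2j)\,dv=P_j(g)\,dx,
\end{equation}
where $P_j$ is a polynomial in the derivatives of $g$ whose coefficients are smooth functions of $g$. By scaling, each monomial contains exactly $2j$ differentiations.

Let $R(s)$ be the curvature operator in the Jacobi equation $J''+RJ=0$ along the geodesic with initial vector $v$, written in a parallel frame. Put $G(s,s')=G(s',s)=s(t-s')/t$ for $0\le s\le s'\le t$.

\begin{lemma}\label{jacobi}
Up to terms of degree at least three in $R$,
\begin{align*}
\theta(t,v)={}&1-\int_0^tG(s,s)\tr R(s)\,ds\\
&+\frac12\int_0^t\!\!\int_0^t\Big(G(s,s)G(s',s')\tr R(s)\tr R(s')-G(s,s')^2\tr\big(R(s)R(s')\big)\Big)dsds'.
\end{align*}
\end{lemma}

\begin{proof}
We have $\theta=\det(J(t)/t)$ with $J(0)=0$ and $J'(0)=I$. Iterating the Jacobi equation gives
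\[
\frac{J(t)}t=I-\int_0^tG(s,s)R(s)\,ds+\iint_{s<s'}\frac{(t-s')(s'-s)s}{t}R(s')R(s)\,dsds'+\cdots.
\]
Expand the determinant, using
\[
\frac{(t-s')(s'-s)s}{t}-G(s,s)G(s',s')=-G(s,s')^2\qquad(s<s').\qedhere
\]
\end{proof}

\subsection{Adjoint orbits}

Let $K$ be a compact connected Lie group whose Lie algebra $\kk$ has an invariant inner product. Fix a maximal abelian subalgebra $\ft$ with Weyl group $W$, and an open Weyl chamber $\ft_+$. Let $\alpha_1,\dots,\alpha_N$ $(N\ge1)$ be the positive roots, regarded as real linear forms on $\ft$, and put $\pi=\alpha_1\cdots\alpha_N$. A point $a\in\ft$ is \emph{regular} if $\pi(a)\ne0$.

We use two classical facts.
\begin{enumerate}
\item The orbit $\mathcal O_a=\Ad(K)a$ of a regular point has dimension $2N$ and meets $\ft$ orthogonally. Its volume is a constant multiple of $\pi(a)^2$. The orbits through $\ft_+$ are distinct and foliate an open subset of $\kk$.
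\item (Harish-Chandra \cite{HC}) There is a constant $c>0$ such that for regular $a,b$,
\[
\int_Ke^{\langle\Ad_ka,b\rangle}dk=\frac{c}{\pi(a)\pi(b)}\sum_{w\in W}\det(w)\,e^{\langle wa,b\rangle},
\]
where $dk$ is the Haar probability measure.
\end{enumerate}

\begin{lemma}\label{orbit}
There is a constant $C>0$ such that for regular $a,b$ and all $t>0$,
\[
\Vol\big(\mathcal O_a\cap B_t(b)\big)=C\,\frac{\pi(a)}{\pi(b)}\sum_{w\in W}\det(w)\big(t^2-|wa-b|^2\big)_+^N .
\]
\end{lemma}

\begin{proof}
We claim that the Haar measure of $\{k:\langle\Ad_ka,b\rangle\ge u\}$ equals
\[
\frac{c}{N!\,\pi(a)\pi(b)}\sum_w\det(w)\big(\langle wa,b\rangle-u\big)_+^N .
\]
Indeed, multiply both functions by $e^{\tau u}$ with $\tau>0$ and integrate over $u\in\RR$. The results agree by (2), applied to $\tau a$ and $b$. The claim follows from the uniqueness of the Laplace transform. Now put $u=(|a|^2+|b|^2-t^2)/2$ and multiply by $\Vol(\mathcal O_a)$.
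\end{proof}

\section{Residues of Riemannian manifolds}

Throughout this section $m\ge3$.

\subsection{Second variation at a flat metric}

For $S=\mathrm{diag}(s_1,\dots,s_m)$ put
\[
S'=\mathrm{diag}(s_2,\dots,s_m),\qquad A=\tr S',\qquad B=\tr(S'^2).
\]

\begin{lemma}\label{symbol}
On the torus $(\RR/2\pi\mathbb Z)^m$ let $g_\e=\sum_ie^{2\e s_i\cos x_1}dx_i^2$. For every $j\ge1$ there is a constant $c_j>0$, independent of $S$, such that
\[
\frac{\rho_j(g_\e)}{(2\pi)^m}=\e^2q_j(S)+O(\e^3),\qquad q_j(S)=(-1)^jc_j\big((2j^2-1)A^2-B\big).
\]
\end{lemma}

\begin{proof}
(i) Suppose $j=1$. Put $\phi_i=\e s_i\cos x_1$ for $i\ge2$, and let dots denote derivatives with respect to arc length along the first circle. Then
\[
\Sc=-2\sum\ddot\phi_i-\Big(\sum\dot\phi_i\Big)^2-\sum\dot\phi_i^{\,2}.
\]
Integration by parts gives
\[
\int\Sc\,dv=\int\Big(\big(\textstyle\sum\dot\phi_i\big)^2-\sum\dot\phi_i^{\,2}\Big)dv=\frac{(2\pi)^m}2\e^2(A^2-B)+O(\e^3).
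\]
The assertion follows from \eqref{rho1}.

(ii) Suppose $j\ge2$, and put $p=2j-4$. The geodesic flow preserves the measure of $SM$. Hence the linear term of Lemma \ref{jacobi} integrates exactly to a multiple of $t^2$ and does not contribute to $\rho_j$.

To order $\e^2$, the quadratic term can be evaluated on straight lines with the linearized curvature. Writing $v=(v_1,v')$, the latter is
\[
R(s)=\e\cos(x_1+sv_1)\,Q,\qquad
Q=\begin{pmatrix}\langle S'v',v'\rangle&-v_1(S'v')^T\\-v_1S'v'&v_1^2S'\end{pmatrix}.
\]
The mean of $\cos(x_1+sv_1)\cos(x_1+s'v_1)$ over $x_1$ is $\frac12\cos((s-s')v_1)$. Taking the coefficient of $t^{p+4}$, we obtain
\begin{equation}\label{qj}
q_j(S)=\frac{(-1)^j}{4\,p!}\int_{S^{m-1}}v_1^p\big(I_1(\tr Q)^2-I_2\tr(Q^2)\big)\,dv.
\end{equation}
Here, with $t=1$,
\begin{align*}
I_2&=\iint G(s,s')^2(s-s')^p=\frac1{15}\int_0^1u^p(1-u)^5du=\frac{8\,p!}{(p+6)!},\\
I_1&=\iint G(s,s)G(s',s')(s-s')^p=I_2+\frac13\int_0^1u^{p+1}(1-u)^3du=\frac{2(p+2)(p+5)\,p!}{(p+6)!}.
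\end{align*}

The integrand in \eqref{qj} is homogeneous in $v$. So, up to a positive factor, we may integrate against the standard Gaussian measure instead. Denote its mean by $\mathbb E$. We have
\[
\tr Q=Av_1^2+\langle S'v',v'\rangle,\qquad
\tr(Q^2)=\langle S'v',v'\rangle^2+2v_1^2|S'v'|^2+Bv_1^4,
\]
and
\[
\mathbb E\langle S'v',v'\rangle=A,\qquad \mathbb E\langle S'v',v'\rangle^2=A^2+2B,\qquad \mathbb E|S'v'|^2=B.
\]
Therefore
\[
\frac{\mathbb E[v_1^p(\tr Q)^2]}{\mathbb E[v_1^p]}=(p^2+6p+6)A^2+2B,\qquad
\frac{\mathbb E[v_1^p\tr(Q^2)]}{\mathbb E[v_1^p]}=A^2+(p^2+6p+7)B.
\]
It follows that $(-1)^jq_j(S)$ is a positive multiple of
\begin{align*}
&2(p+2)(p+5)\big((p^2+6p+6)A^2+2B\big)-8\big(A^2+(p^2+6p+7)B\big)\\
&\qquad=2(p+1)(p+4)\big((p^2+8p+14)A^2-2B\big).
\end{align*}
Since $p^2+8p+14=2(2j^2-1)$, this proves the lemma.
\end{proof}

Put
\[
S^+=\mathrm{diag}(-2,1,1,0,\dots,0),\qquad S^-=\mathrm{diag}(0,1,-1,0,\dots,0).
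\]
Both are trace-free. Their values of $(A,B)$ are $(2,2)$ and $(0,2)$, so
\begin{equation}\label{signs}
q_j(S^+)\,q_j(S^-)<0\qquad\text{for every }j\ge1.
\end{equation}

\subsection{Oscillating perturbations}

Let $g$ be any metric on a closed manifold $M$. Let $U$ be a coordinate ball with first coordinate $f$, and fix $0\ne\chi\in C_c^\infty(U)$. Choose an orthonormal frame on $U$ whose first vector is parallel to $\nabla f$. We use it to regard diagonal matrices as fields of endomorphisms.

Put $S_i=S^+$ for even $i$ and $S_i=S^-$ for odd $i$. For $y\in[0,\infty)^I$, $\mu\ge1$ and $0\le a\le1$, define
\begin{equation}\label{ga}
H=\chi\sum_{i=1}^I\sqrt{y_i}\,\cos(i\mu f)\,S_i,\qquad g^a=g(e^{2aH}\,\cdot\,,\,\cdot\,).
\end{equation}
Since $\tr H=0$, the metrics $g^a$ and $g$ have the same volume element. Put $\kappa_j=\int\chi^2|df|^{2j}dv>0$.

\begin{lemma}\label{osc}
For all $j,n\ge1$,
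\[
\rho_j(g^a)-\rho_j(g)=a^2\mu^{2j}\kappa_j\sum_iy_i\,i^{2j}q_j(S_i)+O\big(a\mu^{-n}+a^2\mu^{2j-1}+a^3\mu^{2j}\big),
\]
uniformly for $y$ in a bounded set.
\end{lemma}

\begin{proof}
Expand $P_j(g^a)$ of \eqref{Pj} in $a$. We have $\partial^\beta H=O(\mu^{|\beta|})$, and each monomial of $P_j$ contains $2j$ differentiations. Hence the remainder after the quadratic term is $O(a^3\mu^{2j})$.

The coefficient of $a$ is a linear differential operator, independent of $\mu$, applied to $H$. Since $df\ne0$, its integral is $O(\mu^{-n})$ for every $n$.

In the coefficient of $a^2$, the terms of order $\mu^{2j}$ are those in which all differentiations fall on the cosines. At each point they coincide with the terms obtained by freezing $g$, $\chi$, $df$ and the frame at that point. They form a trigonometric polynomial in $\mu f$ with smooth compactly supported coefficients.

The non-constant terms of this polynomial integrate to $O(\mu^{2j-1})$, by one integration by parts. Products of two different frequencies have no constant term. So, by Lemma \ref{symbol} and scaling, the constant term is
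\[
\sum_iy_i\chi^2(i\mu|df|)^{2j}q_j(S_i)\,dv.
\]
All the other terms in the coefficient of $a^2$ are $O(\mu^{2j-1})$.
\end{proof}

\begin{lemma}\label{step}
Let $k\ge1$, $c\in\RR$ and $\e>0$. There is a metric $\tilde g$, equal to $g$ outside $U$ and with the same volume element, such that $\|\tilde g-g\|_{C^{k-1}}<\e$ and
\[
\rho_j(\tilde g)=\rho_j(g)\quad(j<k),\qquad\rho_k(\tilde g)=\rho_k(g)+c.
\]
\end{lemma}

\begin{proof}
Put $V_i=\big(\kappa_j\,i^{2j}q_j(S_i)\big)_{j=1}^k\in\RR^k$. We claim that the convex cone generated by $V_1,V_2,\dots$ is all of $\RR^k$.

Otherwise there is $0\ne\lambda\in\RR^k$ with $\langle\lambda,V_i\rangle\ge0$ for every $i$. Let $j$ be the largest index with $\lambda_j\ne0$. Letting $i\to\infty$ through even and through odd integers gives $\lambda_jq_j(S^+)\ge0$ and $\lambda_jq_j(S^-)\ge0$. This contradicts \eqref{signs}.

Write each standard basis vector of $\RR^k$, and its negative, as a finite non-negative combination of the $V_i$. This gives an integer $I$ and a continuous map $y\colon\RR^k\to[0,\infty)^I$ with $\sum_iy_i(\xi)V_i=\xi$.

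In \eqref{ga} take $y=y(\xi)$ and $a=\mu^{-k}$, and put
\[
\Phi_\mu(\xi)=\Big(\mu^{2k-2j}\big(\rho_j(g^a)-\rho_j(g)\big)\Big)_{j=1}^k .
\]
The map $\Phi_\mu$ is continuous. By Lemma \ref{osc}, $\Phi_\mu(\xi)=\xi+O(\mu^{-1})$ uniformly on the closed unit ball centered at $\xi_0=(0,\dots,0,c)$.

For large $\mu$, therefore, $\xi\mapsto\xi_0+\xi-\Phi_\mu(\xi)$ maps this ball into itself. By Brouwer's theorem it has a fixed point, at which $\Phi_\mu(\xi)=\xi_0$. The corresponding metric has the required residues, and
\[
\|g^a-g\|_{C^{k-1}}=O(a\mu^{k-1})=O(\mu^{-1}).\qedhere
\]
\end{proof}

\subsection{Prescribing all the residues}

\begin{theorem}\label{main1}
Let $(M,g_0)$ be a closed Riemannian manifold of dimension $m\ge3$, and let $U\subset M$ be a non-empty open set. Let $l\ge1$, and let $(r_j)_{j\ge l}$ be any real sequence. Then every $C^{l-1}$-neighbourhood of $g_0$ contains a smooth metric $g$, equal to $g_0$ outside $U$ and with the same volume element, such that
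\[
\rho_j(g)=\rho_j(g_0)\quad(j<l),\qquad\rho_j(g)=r_j\quad(j\ge l).
\]
\end{theorem}

\begin{proof}
We may assume that $U$ is a coordinate ball. Fix increasing $C^k$-norms on $M$ and a small $\e>0$. Start from $g^{(l-1)}=g_0$. For $k\ge l$, Lemma \ref{step} gives a metric $g^{(k)}$ with
\[
\|g^{(k)}-g^{(k-1)}\|_{C^{k-1}}<2^{-k}\e,
\]
whose residues $\rho_0,\dots,\rho_k$ have the required values. The sequence converges in $C^\infty$ to a tensor $g$ with $\|g-g_0\|_{C^{l-1}}<\e$. It is a metric when $\e$ is small. Each $\rho_j$ is continuous in the $C^{2j}$-topology, so $g$ has the required residues.
\end{proof}

\begin{corollary}\label{cor1}
Let $M$ be a closed connected manifold of dimension $m\ge3$.
\begin{enumerate}
\item Every real sequence $(r_j)_{j\ge0}$ with $r_0>0$ is the sequence of residues of infinitely many non-isometric metrics on $M$.
\item No metric on $M$ is determined by its residues, and the residues give no information on the topology of $M$.
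\item There is a non-flat metric on $M$ whose meromorphic energy function has no pole except $z=-m$. For this metric,
\[
\frac1{\Vol(M)}\int_M\psi_x(t)\,dv(x)=\omega_mt^m+O(t^n)\qquad\text{for every }n.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Choose $g_0$ with volume $r_0/o_{m-1}$ and apply Theorem \ref{main1} with $l=1$. We can choose $g_0$ to have arbitrarily large curvature at a point outside $\overline U$, and this curvature is not changed. This proves (1). The other statements follow from it.
\end{proof}

\begin{remark}
The assumption $m\ge3$ is necessary. For a surface with Gauss curvature $\mathcal K$, the first three residues are non-zero multiples of the area, $\int\mathcal K$ and $\int\mathcal K^2$ (\cite[Subsection 5.1]{O1}). They determine the Euler characteristic and, by Schwarz's inequality, whether $\mathcal K$ is constant.
\end{remark}

\section{Local residues of submanifolds of Euclidean spaces}

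\subsection{Unions of adjoint orbits}

We return to the notation of Subsection 2.3. Let $L\subset\ft$ be an affine subspace of dimension $d$ which meets $\ft_+$. Put
\[
M_L=\bigcup_{a\in L\cap\ft_+}\mathcal O_a\subset\kk .
\]
This is a real analytic submanifold of dimension $m=d+2N$, and its codimension is that of $L$ in $\ft$. Let $\Delta_L$ be the Euclidean Laplacian of $L$.

\begin{proposition}\label{formula}
Let $b\in L\cap\ft_+$, $x\in\mathcal O_b$ and $0<t<\mathrm{dist}(b,\partial\ft_+)$. Then
\begin{equation}\label{psi}
\Vol\big(M_L\cap B_t(x)\big)=\omega_mt^m\sum_{j\ge0}\frac{t^{2j}}{2^jj!\,(m+2)(m+4)\cdots(m+2j)}\,\frac{\Delta_L^j\pi(b)}{\pi(b)} .
\end{equation}
\end{proposition}

\begin{proof}
By symmetry we may take $x=b$. The orbits are orthogonal to $L$, so the volume is obtained by integrating the formula of Lemma \ref{orbit} over $a\in L\cap\ft_+$.

If $w\ne1$, then $wa\notin\ft_+$, so $|wa-b|>t$. Moreover $L\cap B_t(b)\subset\ft_+$. Hence
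\begin{equation}\label{mean}
\Vol\big(M_L\cap B_t(b)\big)=\frac{C}{\pi(b)}\int_L\pi(a)\big(t^2-|a-b|^2\big)_+^N\,da .
\end{equation}

If $d=0$, the right hand side is $Ct^{2N}$. If $d\ge1$, Pizzetti's formula says that the mean of the polynomial $\pi$ over the sphere in $L$ with center $b$ and radius $r$ is
\[
\sum_j\frac{r^{2j}\,\Delta_L^j\pi(b)}{2^jj!\,d(d+2)\cdots(d+2j-2)} .
\]
On the other hand,
\[
\frac{\int_0^tr^{2j+d-1}(t^2-r^2)^Ndr}{\int_0^tr^{d-1}(t^2-r^2)^Ndr}=\frac{d(d+2)\cdots(d+2j-2)}{(m+2)(m+4)\cdots(m+2j)}\,t^{2j}.
\]
In both cases we obtain \eqref{psi} up to a constant factor. The factor is $1$, because the volume is asymptotic to $\omega_mt^m$ as $t\downarrow0$.
\end{proof}

\subsection{Reflection groups}

\begin{theorem}\label{main2}
The following are equivalent.
\begin{enumerate}
\item $M_L$ is locally uniform.
\item The local residue of $M_L$ at $z=-m-2$ vanishes identically.
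\item The restriction of $\pi$ to $L$ is harmonic.
\item The hyperplanes $L\cap\{\alpha_i=0\}$, where $\alpha_i$ ranges over the positive roots that are not constant on $L$, are pairwise distinct and are precisely the mirrors of a finite reflection group of $L$.
\end{enumerate}
\end{theorem}

\begin{proof}
The equivalence of (1), (2) and (3) follows from \eqref{psi}. The equivalence of (3) and (4) is a known fact about products of linear forms (cf.\ \cite{AK}), and we recall the argument. Put $P=\pi|_L$, which is not identically zero.

Assume (3). A harmonic polynomial that vanishes on a hyperplane together with its normal derivative is zero. Hence $P$ has no repeated non-constant factor. If $\sigma$ is the reflection in one of the hyperplanes, the same fact applied to $P+P\circ\sigma$ gives $P\circ\sigma=-P$.

Let $\Gamma$ be the group generated by these reflections. Normalize the non-constant factors $\ell_i$ of $P$ to have unit gradient. Then $\Gamma$ permutes the finite set $\{\pm\ell_i\}$. It does so faithfully, since it moves points only along the span of the gradients. Thus $\Gamma$ is finite. Since $P\circ\gamma=\det(\gamma)P$ for $\gamma\in\Gamma$, the polynomial $P$ vanishes on every mirror of $\Gamma$. This proves (4).

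Assume (4). Each reflection $\sigma$ of the group permutes the mirrors, so $P\circ\sigma=\pm P$. The sign is negative, because $P$ has a simple zero along the mirror of $\sigma$. Hence $\Delta_LP$ is also odd under every reflection, and so it is divisible by $P$. Its degree is smaller than that of $P$, so it is zero.
\end{proof}

When $L$ is a point, the theorem says that every regular adjoint orbit is a closed locally uniform manifold. This case is an immediate consequence of \cite{HC,DH}. The next two corollaries use subspaces of positive dimension.

\begin{corollary}\label{coxeter}
Let $\Gamma$ be a finite reflection group of $\RR^d$ without non-zero fixed vectors. Let $\beta_1,\dots,\beta_N$ be linear forms of unit length which define its mirrors and are positive on an open chamber $\mathcal C$. Then
\[
M_\Gamma=\big\{(x_1,\dots,x_N)\in(\RR^3)^N:\ \text{for some }a\in\mathcal C,\ |x_i|=\beta_i(a)\text{ for all }i\big\}
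\]
is a locally uniform submanifold of dimension $d+2N$.
\end{corollary}

\begin{proof}
Take $K=SU(2)^N$. Then $\kk=(\RR^3)^N$, $\ft=\RR^N$, and the roots are multiples of the coordinates. Let $L$ be the image of $a\mapsto(\beta_1(a),\dots,\beta_N(a))$. The induced quadratic form $\sum\beta_i(a)^2$ is $\Gamma$-invariant, so $\Gamma$ acts on $L$ by isometries. Thus condition (4) holds.
\end{proof}

\begin{corollary}\label{hyper}
The following hypersurfaces are locally uniform. Hermitian matrices are given the norm $|X|^2=\tr X^2$.
\begin{enumerate}
\item The hypersurface \eqref{heron} in $\RR^9$.
\item The set of pairs $(X,z)$ in $\RR^{11}$, where $z\in\RR^3\setminus\{0\}$ and $X$ is a traceless Hermitian $3\times3$ matrix with distinct eigenvalues, one of which is $|z|/\sqrt3$.
\item The set in $\RR^{15}$ of traceless Hermitian $4\times4$ matrices with distinct eigenvalues and determinant zero.
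\end{enumerate}
For every $m\ge8$ there is a locally uniform real analytic hypersurface of $\RR^{m+1}$ which is nowhere locally congruent to any of \eqref{old}.
\end{corollary}

\begin{proof}
In (2) and (3), the hypersurface is locally of the form $M_L$ for a suitable choice of the chamber.

(1) Apply Corollary \ref{coxeter} to the group $A_2$, for which $\beta_1=\beta_2+\beta_3$.

(2) Take $K=SU(3)\times SU(2)$, and put $s=a_1+a_2$. Let $L$ consist of the points with $X=\mathrm{diag}(a_1,a_2,0)-\frac s3I$ and with $z$ on a fixed axis at the coordinate $-s/\sqrt3$. The induced quadratic form is $a_1^2+a_2^2$. The roots restrict to multiples of $a_1$, $a_2$ and $a_1\pm a_2$, which define the mirrors of $B_2$.

(3) Take $K=SU(4)$ and $L=\{\mathrm{diag}(a_1,a_2,a_3,0):a_1+a_2+a_3=0\}$. The roots restrict to $a_i-a_j$ and $a_i$, which define the mirrors of $G_2$.

For the last statement, multiply \eqref{heron} by $\RR^{m-8}$. This amounts to multiplying $K$ by a torus, so the product is locally uniform. For one choice of normal, its non-zero principal curvatures are
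\[
\frac1{\sqrt3\,|x|},\qquad-\frac1{\sqrt3\,|y|},\qquad-\frac1{\sqrt3\,|z|},
\]
each with multiplicity two. So the second fundamental form has rank six everywhere, whereas for \eqref{old} the rank is at most two.
\end{proof}

\subsection{A cone with singularities}

In the following example the volume can be computed for all centers and all radii. Let $\mathfrak h$ be a maximal abelian subalgebra of $\mathfrak{su}(3)$, and put
\[
Z=\{(X,a)\in\mathfrak{su}(3)\oplus\mathfrak h:\ X\in\Ad(SU(3))a\}\subset\RR^{10}.
\]
This is a closed cone of dimension $8$. The points with singular $a$ form a subset of dimension $5$ which locally separates $Z$, so $Z$ is not a manifold there.

\begin{theorem}\label{cone}
For every $x\in Z$ and every $t>0$,
\[
\Vol\big(Z\cap B_t(x)\big)=\omega_8\Big(t^8-\tfrac14\big(t^2-\tfrac34|x|^2\big)_+^4\Big).
\]
\end{theorem}

\begin{proof}
Let $K$ be the product of $SU(3)$ and a $2$-torus, so that $\ft=\mathfrak h\oplus\mathfrak h$ and $N=3$. Let $L$ be the diagonal, parametrized isometrically by $a\mapsto(a,a)/\sqrt2$. Then $Z$ is the disjoint union of the orbits through all points of $L$. Identify $\mathfrak h$ with $\CC$ so that $\pi|_L$ is a multiple of the harmonic polynomial $\mathrm{Im}\,a^3$.

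First let $x=(b,b)/\sqrt2$ with $b$ regular, so that $|x|=|b|$. Put $b_w=(b+w^{-1}b)/2$. The squared distance from $(wa,a)/\sqrt2$ to $x$ is
\[
|a-b_w|^2+|b|^2-|b_w|^2.
\]
Integrate the formula of Lemma \ref{orbit} over $L$ and use the mean value property of $\pi|_L$. We obtain
\[
\Vol\big(Z\cap B_t(x)\big)=\omega_8\sum_w\det(w)\frac{\pi(b_w)}{\pi(b)}\big(t^2-|b|^2+|b_w|^2\big)_+^4,
\]
where the constant is again determined by $t\downarrow0$.

If $w$ is a reflection, then $b_w$ lies on its mirror and $\pi(b_w)=0$. If $w$ is one of the two non-trivial rotations, then $b_w=\frac12e^{\pm\pi i/3}b$, and so $\pi(b_w)=-\frac18\pi(b)$. This proves the formula at $x$, and by symmetry on the orbit of $x$.

Such points are dense in $Z$. The general case follows from the inclusions
\[
B_{t-\e}(x')\subset B_t(x)\subset B_{t+\e}(x')\qquad(|x-x'|<\e).\qedhere
\]
\end{proof}

\begin{corollary}
The $7$-dimensional volume on the compact connected singular space $Z\cap S^9$ is uniformly distributed in the sense of \cite{KiP}. That is, the measure of a ball centered on $Z\cap S^9$ depends only on its radius.
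\end{corollary}

\begin{proof}
By Theorem \ref{cone}, the integral $\int_Ze^{-|y-x|^2/2\tau}dv(y)$ is independent of $x\in Z\cap S^9$. Use polar coordinates and expand $e^{\langle x,y\rangle/\tau}$. The coefficients of the powers of $\tau^{-1/2}$ show that all the moments $\int_{Z\cap S^9}\langle x,u\rangle^kdv(u)$ are independent of $x$. They determine the distribution of $\langle x,u\rangle$, and hence that of $|x-u|$.
\end{proof}

\section{Applications and miscellaneous topics}

\subsection{Manifolds with the same meromorphic energy function}

We say that a closed $2d$-dimensional submanifold $X$ of a unit sphere has \emph{type $d$} if the following holds for every $x\in X$. When $y$ is distributed according to the normalized volume of $X$, the inner product $\langle x,y\rangle$ has density $d(1-s)^{d-1}$ on $[0,1]$. Equivalently, its moment of order $p$ is $p!\,d!/(p+d)!$.

The standard $\CC P^d$, embedded as the set of Hermitian projections of rank one, has type $d$. Indeed, $\langle x,y\rangle$ is then distributed as $|z_0|^2$ on the unit sphere of $\CC^{d+1}$.

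Let $X$ have type $d$. Since $|x-y|^2=2-2\langle x,y\rangle$, the diameter of $X$ is $\sqrt2$, and $\psi_x(t)=\Vol(X)(t^2/2)^d$ for $t\le\sqrt2$. Letting $t\downarrow0$ gives $\Vol(X)=2^d\omega_{2d}$. Therefore
\begin{equation}\label{typed}
\psi_x(t)=\omega_{2d}t^{2d}\quad(t\le\sqrt2),\qquad B_X(z)=\big(2^d\omega_{2d}\big)^2\,\frac{2d\cdot2^{z/2}}{z+2d}.
\end{equation}

\begin{theorem}\label{fake}
For $k\ge2$, the $k$ manifolds
\[
\CC P^{2^j-1}\times S^{2^{j+1}}\times\cdots\times S^{2^k}\qquad(1\le j\le k)
\]
have pairwise different homotopy types. (There are no sphere factors when $j=k$.) They admit homogeneous embeddings in Euclidean space with the same meromorphic energy function, and even with the same $\psi_x$ at all points.
\end{theorem}

\begin{proof}
Let $X$ have type $d$, and consider the map
\[
X\times S^{2d+2}\ni(x,n)\longmapsto\frac1{\sqrt2}(x,\ x\otimes n).
\]
It is an embedding into a unit sphere, and it is homogeneous if $X$ is. The induced metric is the product metric $|dx|^2+\frac12|dn|^2$.

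The inner product of two image points is $\langle x,x'\rangle\,u$, where $u=(1+\langle n,n'\rangle)/2$. The variable $u$ is independent of $\langle x,x'\rangle$ and has density proportional to $u^d(1-u)^d$ on $[0,1]$. Hence the moment of order $p$ of the product is
\[
\frac{p!\,d!}{(p+d)!}\cdot\frac{(p+d)!\,(2d+1)!}{d!\,(p+2d+1)!}=\frac{p!\,(2d+1)!}{(p+2d+1)!}.
\]
So the image has type $2d+1$.

Starting from $\CC P^{2^j-1}$ and repeating this $k-j$ times, we obtain a manifold of type $2^k-1$. The assertion on $\psi_x$ and $B_X$ follows from \eqref{typed}. The smallest vanishing power of a generator of $H^2$ is the $2^j$-th, which distinguishes the homotopy types.
\end{proof}

\subsection{Remaining problems}\label{open}

By Corollary \ref{cor1}, the vanishing of all the integrated residues after the volume does not imply flatness in any dimension $m\ge3$. A proof of the Gray--Vanhecke conjecture must therefore use more than these integrals, even for closed manifolds. The conjecture itself is not decided here.

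Theorem \ref{main1} prescribes the poles of $B_M$ but not its entire part. In particular, the equality in Corollary \ref{cor1}\,(3) holds to infinite order and is not claimed to be exact. We do not know whether the whole function $B_M$ identifies the round sphere among all closed Riemannian manifolds.

The cone $Z$ has density $3/4$ at its vertex, so it is not a uniform measure in the sense of \cite{P}. We do not know whether any cone associated with an irreducible reflection group of rank at least two is part of a uniform measure. Nor do we know whether $8$ is the smallest dimension of a locally uniform hypersurface outside \eqref{old}.

\end{document}
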